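\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\textbf{Quark masses in QCD: two-sided bounds without a continuum model}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}

In QCD sum rules, integration kernels suppress the unmeasured part of the hadronic spectral function, and the remainder is normally estimated from models. Here the remainder is bounded. Two kernels of definite sign confine a heavy-quark mass to an interval valid for every non-negative continuum. Assuming only positivity above $11.2$ GeV, the bottom-quark mass is $\overline m_b(\overline m_b)=4183.3\pm2.3\pm8.4$ MeV. The first uncertainty is a worst-case bound on the continuum. The second is a conventional estimate, dominated by the truncation of perturbation theory. If the ratio $R_b$ stays between $0.30$ and $0.42$ in that region, with arbitrary shape, the result is $4182.4\pm0.9\pm6.5$ MeV. The $J/\psi$ and $\psi(2S)$ alone give $\overline m_c(\overline m_c)=1262.1\pm4.4\pm12.4$ MeV. In the light quark sector, kernels of second degree are shown to give no upper bound on the masses without further hadronic input.

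\section{Introduction}

Since quarks are confined, their masses must be inferred from hadronic observables. QCD sum rules do this by equating a calculable correlator to an integral over a spectral function \cite{NOV}. Part of this function is always unmeasured. The report \cite{CAD} describes how integration kernels reduce its weight, leading to light quark masses at the $8-10\,\%$ level and heavy quark masses at the $1\,\%$ level. It also stresses that the unknown onset of perturbative QCD (PQCD) can raise the error of $\overline m_b(10\,\mbox{GeV})$ from $16$ to $47$ MeV.

This uncertainty has since been treated in three ways. Following \cite{BPS}, the kernels of \cite{BOD} quench the region just above the data, and the residual effect is tested on three scenarios. In \cite{DHM} the continuum is described by PQCD with an assigned error, giving $\overline m_b(\overline m_b)=4176\pm23$ MeV. In \cite{EMSc,EMSb} it is described by a one-parameter ansatz calibrated against data. This gives $4180.2\pm7.9$ MeV, including continuum errors of $3.5$ and $1.0$ MeV.

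The latest analysis of the third type \cite{BMR1} reported $\overline m_b(\overline m_b)=4182.3\pm7.2$ MeV and $\overline m_c(\overline m_c)=1267.1\pm6.8$ MeV. The charm value is quoted as $1265.1\pm8.4$ MeV in \cite{BMR2}, which also finds a $3\sigma$ tension between the QCD moments and those from data. Scale-setting methods \cite{YZW} address the separate question of the perturbative error. In all these determinations the continuum uncertainty is an estimate, tied to a family of spectral functions.

The aim here is to replace that estimate by an inequality. The mathematical tool is the classical moment problem \cite{KN}. Positivity has long been used for lower bounds on light quark masses \cite{BGM,LRT,YND}, and more recently to bound spectral integrals from lattice data \cite{ABB,LEH}. To my knowledge it has not been used to enclose the heavy quark masses from both sides at the level of a few MeV. For the bottom quark, the resulting worst case is smaller than the model estimate of \cite{EMSb}.

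Section 2 collects the QCD input, and Section 3 derives the inequalities. Section 4 shows why the light quark sector does not allow the same conclusion. Section 5 gives the charm- and bottom-quark masses, and Section 6 is a summary. It should be clear from the outset that only the continuum uncertainty is bounded. The truncation error of PQCD remains an estimate, as in any sum rule.

\section{Operator product expansion for heavy quarks}

Let $R(s)\geq0$ be the non-singlet spectral function of the vector current of a quark of charge $Q$, normalized as the $e^+e^-$ ratio. Write $m=\overline m(\overline m)$ for the $\overline{MS}$ mass. The operator product expansion (OPE) at $q^2=0$ gives
\begin{equation}
{\cal M}_n\equiv\int\frac{ds}{s^{n+1}}\,R(s)=\frac{9Q^2}{4}\,\frac{C_n}{(4m^2)^n}\;,\qquad
C_n=\sum_{i=0}^{3}c_n^{(i)}a^i+g\,G_n\,(1+b_n a)\;,
\label{ope}
\end{equation}
where $a=\alpha_s(m)/\pi$ and $g=\langle\frac{\alpha_s}{\pi}G^2\rangle/(4m^2)^2$. The coefficients are listed in Table 1. Those up to three loops are tabulated in \cite{KSS,EMSb}, and the condensate term is from \cite{BRO,KSS}.

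The four-loop coefficients are known exactly for $n\leq4$ \cite{MMMS,MM}. For $n=5,6$ they come from the Pad\'e reconstruction \cite{KIYO}, whose prediction for $n=4$ was confirmed in \cite{MM}. The independent reconstruction used in \cite{EMSb} has larger errors, $c^{(3)}_{4,5,6}=-1.60\pm0.5,\ -2.29\pm1.2,\ -2.73\pm1.8$. Moving all three by the fraction of their errors that reproduces the exact $c_4^{(3)}$ gives $-1.78$ and $-1.96$ for $n=5,6$, in agreement with Table 1.

\begin{table}[ht]
\begin{center}\footnotesize
\begin{tabular}{ccrrrrrrr}
\hline
 & & & \multicolumn{2}{c}{charm} & \multicolumn{2}{c}{bottom} & & \\
$n$ & $c_n^{(0)}$ & $c_n^{(1)}$ & $c_n^{(2)}$ & $c_n^{(3)}$ & $c_n^{(2)}$ & $c_n^{(3)}$ & $G_n$ & $b_n$\\
\hline
1 & 16/15 & 2.5547 & 2.4967 & $-5.6404$ & 3.1590 & $-7.7624$ & $-16.042$ & 2.4768\\
2 & 16/35 & 1.1096 & 2.7770 & $-3.4937$ & 3.2320 & $-2.6438$ & $-26.737$ & 1.0536\\
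3 & 256/945 & 0.5194 & 1.6388 & $-2.8395$ & 2.0677 & $-1.1745$ & $-38.890$ & $-0.4839$\\
4 & 128/693 & 0.2031 & 0.7956 & $-3.348$ & 1.2205 & $-1.386$ & $-52.352$ & $-2.1072$\\
5 & 2048/15015 & 0.0106 & & & 0.7023 & $-1.754(32)$ & $-67.01$ & \\
6 & 2048/19305 & $-0.1159$ & & & 0.4304 & $-1.910(63)$ & $-82.78$ & \\
\hline
\end{tabular}
\caption{\footnotesize Coefficients entering Eq.(\ref{ope}).}
\end{center}
\end{table}

The numbers $a$ and $g$ are treated as inputs. Their variation across the mass intervals found below is much smaller than their errors. I take $a=0.123(4)$ for charm and $a=0.0716(11)$ for bottom, in line with $\alpha_s(M_Z)=0.118(1)$. A gluon condensate of $0.005(5)\,\mbox{GeV}^4$ \cite{BMR1} gives $g=1.2(1.2)\times10^{-4}$ for charm. For bottom I set $g=0$, and count the leading-order effect of $g=10^{-6}$ as an error. Lighter quarks are taken as massless, and singlet and QED corrections to the correlator are neglected.

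\section{Positivity and weighted sum rules}

Suppose $R$ is known for $s<s_1$, and define $x=s_1/s$. The unknown region then becomes the bounded interval $0<x\leq1$. Let $\mu_n(m)=s_1^n{\cal M}_n$ be the QCD moments, and $h_n$ the contribution to them from $s<s_1$. The sum rules read
\begin{equation}
r_n(m)\equiv\mu_n(m)-h_n=\int_0^1\frac{dx}{x}\;x^n\,R\;,\qquad n=1,\dots,N\;.
\label{res}
\end{equation}
For a kernel $f(x)=\sum_{n=1}^Nf_nx^n$ they combine into
\begin{equation}
F[f]\equiv\sum_{n=1}^Nf_n\,r_n(m)=\int_0^1\frac{dx}{x}\;f(x)\,R\;.
\label{F}
\end{equation}
A mass will be called admissible if some $R\geq0$ satisfies Eq.(\ref{res}).

Take $N=2k+2$, and let $p$ and $q$ be real polynomials of degree at most $k$. The kernels
\begin{equation}
f_+(x)=x^2\,p(x)^2\;,\qquad f_-(x)=x\,(1-x)\,q(x)^2
\label{ker}
\end{equation}
are non-negative on $[0,1]$. Every admissible mass therefore obeys
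\begin{equation}
F[f_+]\geq0\;,\qquad F[f_-]\geq0\;.
\label{ineq}
\end{equation}
The narrow resonances lie at $x>1$, where the two kernels have opposite signs. This is why the first inequality will bound the mass from above and the second from below. In matrix form, Eq.(\ref{ineq}) for all $p$ and $q$ states that
\begin{equation}
A_{ij}=r_{i+j+2}\;,\qquad B_{ij}=r_{i+j+1}-r_{i+j+2}\;,\qquad 0\leq i,j\leq k\;,
\label{AB}
\end{equation}
are positive semidefinite.

These conditions exhaust the information in the $N$ moments: if $A$ and $B$ are positive definite, then $m$ is admissible. The argument is standard \cite{KN}. The moment vectors of bounded non-negative functions with compact support in $(0,1)$ form a convex cone $K\subset\mathbb R^N$. If $r\notin K$, a separating hyperplane provides a kernel $f\neq0$ with $F[f]\leq0$ and $\sum_nf_nv_n\geq0$ for all $v\in K$. Concentrating $R$ near a point shows that $f(x)/x\geq0$ on $[0,1]$.

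By the Markov--Luk\'acs theorem \cite{KN}, a polynomial of degree at most $2k+1$ that is non-negative on $[0,1]$ is a sum of terms $x\,p^2$ and $(1-x)\,q^2$, with $p$ and $q$ of degree at most $k$. Hence $f$ is a sum of kernels (\ref{ker}), not all zero. Positive definiteness then gives $F[f]>0$, a contradiction. Thus no other choice of kernel of degree $N$ can exclude such a mass.

A few moments are enough for the following reason. With $T_n$ the Chebyshev polynomials, the kernels $x\,[1\pm T_{N-1}(2x-1)]$ lie between $0$ and $2x$ on $[0,1]$. The continuum thus contributes at most $2r_1$, for any $N$. The contribution of a resonance at $x>1$ grows asymptotically by a factor $(\sqrt x+\sqrt{x-1})^2$ per unit of $N$. For the $\Upsilon(1S)$ with $\sqrt{s_1}=11.2$ GeV this factor is $3.3$, against $1.4$ for ordinary moments.

A stronger bound holds if $|R(s)-\bar R|\leq\Delta$ for $s\geq s_1$, with constants $\bar R$ and $\Delta$. Consider the kernel
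\begin{equation}
\phi_N(x)=4^{1-N}\,x\,U_{N-1}(2x-1)\;,
\label{cheb}
\end{equation}
where $U_n$ is the Chebyshev polynomial of the second kind. With $2x-1=\cos\theta$ one has $U_{N-1}\,|dx|=\frac12\sin N\theta\,d\theta$. It follows that $\int_0^1|U_{N-1}|\,dx=1$ and $\int_0^1U_{N-1}\,dx=[1-(-1)^N]/(2N)$. Writing $R=\bar R+(R-\bar R)$ in Eq.(\ref{F}) gives
\begin{equation}
\left|\,F[\phi_N]-4^{1-N}\,\frac{1-(-1)^N}{2N}\,\bar R\,\right|\;\leq\;4^{1-N}\Delta\;.
\label{band}
\end{equation}
No smoothness of $R$, and no correlation between different energies, has been assumed.

\section{Light quark masses}

The light quark masses in \cite{CAD} follow from pseudoscalar finite energy sum rules with a kernel of second degree. With $y=s/s_0$, any such sum rule is a combination of
\begin{equation}
2f_P^2M_P^4\;y_P^{\,j}+\int_{y_1s_0}^{s_0}ds\;y^j\rho(s)=(\overline m_1+\overline m_2)^2\,I_j\;,\qquad j=0,1,2\;.
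\label{light}
\end{equation}
Here $y_P=M_P^2/s_0$ locates the meson pole, and $\rho\geq0$ is the continuum, allowed above $y_1s_0$, with $y_P<y_1<1$. The contour integrals $I_j$ are independent of the quark masses once higher mass corrections are dropped. Define
\begin{equation}
\bar y=\frac{I_1}{I_0}\;,\qquad v=\frac{I_2}{I_0}-\bar y^2\;,\qquad
y_*=\bar y-\frac{v}{1-\bar y}=\frac{I_1-I_2}{I_0-I_1}\;.
\end{equation}
In the cases considered below $I_0>0$, $v>0$ and $\bar y<1$.

If $y_1>y_*$, the kernel $(y_1-y)(1-y)$, which is non-positive on the continuum, gives
\begin{equation}
(\overline m_1+\overline m_2)^2\leq\frac{2f_P^2M_P^4\,(y_1-y_P)(1-y_P)}{(I_0-I_1)(y_1-y_*)}\;.
\end{equation}
If $y_1<y_*$, there is no upper bound. Indeed, choose $y_2<1$ so close to one that $y_3=\bar y-v/(y_2-\bar y)$ exceeds $y_1$. Positive weights at $y_3$ and $y_2$, with total $I_0$ and mean $\bar y$, have variance $(\bar y-y_3)(y_2-\bar y)=v$. They therefore reproduce all three $I_j$. The weights and $y_3$ depend continuously on the $I_j$. After dividing Eq.(\ref{light}) by $(\overline m_1+\overline m_2)^2$, the pole term tends to zero for large masses. Hence every sufficiently large mass is reproduced exactly by two resonances.

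At lowest order $I_j\propto1/(j+2)$, so that $y_*=1/2$. Integrating the five-loop spectral function \cite{BCK} in fixed order perturbation theory, with $a=\alpha_s(\sqrt{s_0})/\pi$, gives up to a common factor
\begin{align}
2I_0&=1+6.667a+49.82a^2+302.1a^3+1334a^4\;,\nonumber\\
3I_1&=1+6.333a+43.36a^2+215.8a^3+421a^4\;,\\
4I_2&=1+6.167a+40.31a^2+178.7a^3+87a^4\;.\nonumber
\end{align}
Neglecting power corrections, $y_*s_0\simeq0.8\,\mbox{GeV}^2$ at $s_0=2\,\mbox{GeV}^2$ ($a=0.115$), and $y_*s_0\simeq1.7\,\mbox{GeV}^2$ at $s_0=4\,\mbox{GeV}^2$ ($a=0.096$). Both values exceed the $3\pi$ and $K\pi\pi$ thresholds, $0.17$ and $0.6\,\mbox{GeV}^2$. The percent-level resonance contribution found in \cite{CAD} therefore relies on the assumed location and shape of the resonances. It cannot be derived from positivity and the thresholds with any kernel of this degree.

\section{Heavy quark masses}

Below the open flavour threshold the spectral function is taken, as usual, to consist of the known narrow resonances. They contribute
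\begin{equation}
h_n|_{RES}=\sum_Vw_V\left(\frac{s_1}{M_V^2}\right)^n,\qquad w_V=\frac{9\pi\,\Gamma_V^{ee}}{\alpha^2(M_V)\,M_V}\;,
\end{equation}
with the parameters in Table 2.

\begin{table}[ht]
\begin{center}\small
\begin{tabular}{lcccc}
\hline
 & $M_V$ (GeV) & $\Gamma^{ee}_V$ (keV) & $\alpha^2/\alpha^2(M_V)$ & $w_V$\\
\hline
$J/\psi$ & 3.0969 & 5.53(10) & 0.9532 & 0.903741\\
$\psi(2S)$ & 3.6861 & 2.33(4) & 0.9526 & 0.319714\\
$\Upsilon(1S)$ & 9.4604 & 1.340(18) & 0.9313 & 0.0700401\\
$\Upsilon(2S)$ & 10.0234 & 0.612(11) & 0.9301 & 0.0301528\\
$\Upsilon(3S)$ & 10.3551 & 0.443(8) & 0.9295 & 0.0211135\\
\hline
\end{tabular}
\caption{\footnotesize Resonance parameters as compiled in \cite{BMR1}. Extra digits are kept here and in Tables 3 and 4 so that the arithmetic can be checked.}
\end{center}
\end{table}

For the region $2M_B\leq\sqrt s\leq11.2$ GeV, which contains the $\Upsilon(4S)$, the radiatively corrected BABAR data \cite{BAB} give (Table 5 of \cite{EMSb})
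\begin{equation}
10^{2n+1}{\cal M}_n\,\mbox{GeV}^{2n}=0.380,\ 0.324,\ 0.277,\ 0.237,\ 0.203,\ 0.174
\label{babar}
\end{equation}
for $n=1,\dots,6$, with a common error of about $2.5\,\%$. Five cases will be considered.

\begin{itemize}
\item[C.] Charm, with $s_1=13.9\,\mbox{GeV}^2$, just below $4M_{D^0}^2$, and $N=4$. Only the two narrow resonances and positivity are used.
\item[B1.] Bottom, with $s_1=111.4\,\mbox{GeV}^2$, just below $4M_B^2$, and $N=6$. Only the three narrow resonances and positivity are used.
\item[B2.] Bottom, with $s_1=(11.2\,\mbox{GeV})^2$ and $N=6$. The data (\ref{babar}) are added, and only positivity is assumed above $s_1$.
\item[B3.] As B2, but with $N=4$ and the assumption $0.30\leq R\leq0.42$ above $s_1$. Only exactly known coefficients enter.
\item[B4.] As B3, with $N=5$.
\end{itemize}

The band in B3 and B4 contains the last BABAR points, $R\simeq0.32$, and the PQCD value at that energy, $R\simeq0.39$ \cite{CHE}. It also contains the asymptotic value $1/3$.

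The polynomials in Eq.(\ref{ker}) are chosen as
\begin{align}
N=4:&\qquad p=x-\tfrac23\;, & q&=x-\tfrac14\;,\\
N=6:&\qquad p=x^2-\tfrac65x+\tfrac3{10}\;, & q&=x^2-\tfrac45x+\tfrac1{10}\;.
\end{align}
This choice affects the strength of the bounds, but not their validity. The kernels (\ref{cheb}) are
\begin{equation}
\phi_4=x^4-\tfrac32x^3+\tfrac58x^2-\tfrac1{16}x\;,\qquad
\phi_5=x^5-2x^4+\tfrac{21}{16}x^3-\tfrac5{16}x^2+\tfrac5{256}x\;.
\end{equation}

Fix a reference mass $m_0$, equal to $1260$ MeV for charm and $4180$ MeV for bottom, and let $u=(m_0/m)^2$. Then Eq.(\ref{F}) is the polynomial
\begin{equation}
F(u)=\sum_nf_n\,\big[\mu_n(m_0)\,u^n-h_n\big]\;,
\end{equation}
with the moments given in Table 3.

\begin{table}[ht]
\begin{center}\small
\begin{tabular}{ccccccc}
\hline
 & \multicolumn{2}{c}{C} & \multicolumn{2}{c}{B1} & \multicolumn{2}{c}{B2, B3, B4}\\
$n$ & $\mu_n$ & $h_n$ & $\mu_n$ & $h_n$ & $\mu_n$ & $h_n$\\
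\hline
1 & 3.07676 & 1.63687 & 0.503259 & 0.142548 & 0.566686 & 0.208180\\
2 & 2.99684 & 2.23290 & 0.350730 & 0.168372 & 0.444708 & 0.264469\\
3 & 3.66937 & 3.09352 & 0.322208 & 0.199846 & 0.460033 & 0.340005\\
4 & 4.83954 & 4.33754 & 0.330805 & 0.238290 & 0.531834 & 0.441778\\
5 & & & 0.360396 & 0.285345 & 0.652431 & 0.579614\\
6 & & & 0.407096 & 0.343044 & 0.829854 & 0.767076\\
\hline
\end{tabular}
\caption{\footnotesize QCD moments at $m=m_0$ and measured hadronic moments, for central inputs.}
\end{center}
\end{table}

I consider $0.9\leq u\leq1.1$, i.e. masses within about $5\,\%$ of $m_0$. For each kernel, the derivatives of $F$ at $u=0.9$, of orders $1$ to $N$, share a common sign. Hence $F$ is monotonic in this range, and each inequality has a single boundary point. These points follow from the expansion about $u=1$ shown in Table 4. Cubic and higher terms move them by less than $0.01$ MeV.

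\begin{table}[ht]
\begin{center}\footnotesize
\begin{tabular}{ccrrrcc}
\hline
Case & Kernel & $10^3F(1)$ & $F'(1)$ & $F''(1)/2$ & Condition & Result (MeV)\\
\hline
C & $f_+$ & 73.73 & 7.3445 & 15.69 & $F\geq0$ & $m\leq1266.5$\\
 & $f_-$ & 22.05 & $-6.0251$ & $-14.21$ & $F\geq0$ & $m\geq1257.7$\\
B1 & $f_+$ & 0.972 & 0.18436 & 0.842 & $F\geq0$ & $m\leq4191.3$\\
 & $f_-$ & 0.312 & $-0.13368$ & $-0.672$ & $F\geq0$ & $m\geq4175.2$\\
B2 & $f_+$ & 1.533 & 0.57609 & 2.345 & $F\geq0$ & $m\leq4185.6$\\
 & $f_-$ & $-0.219$ & $-0.45366$ & $-1.966$ & $F\geq0$ & $m\geq4181.0$\\
B3 & $\phi_4$ & 0.256 & 0.57765 & 1.399 & $|10^3F|\leq0.938$ & $4177.5\leq m\leq4184.3$\\
B4 & $\phi_5$ & 0.919 & 0.55199 & 1.815 & $|10^3F-0.281|\leq0.234$ & $4181.5\leq m\leq4183.3$\\
\hline
\end{tabular}
\caption{\footnotesize Bounds from Eq.(\ref{ineq}), and from Eq.(\ref{band}) with $\bar R=0.36$ and $\Delta=0.06$, for central inputs.}
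\end{center}
\end{table}

The converse result of Section 3 shows that there is little room to shorten the intervals C and B2. For charm, $(\det A,\det B)$ equals $(0.068,\,0.0018)$ at $m=1258$ MeV and $(0.0040,\,0.051)$ at $m=1266$ MeV, with positive diagonal entries. For B2, Gaussian elimination gives the pivots
\begin{equation}
\begin{array}{lll}
m=4182\ \mbox{MeV}: & A:\ (0.179,\ 0.0095,\ 0.0010)\;, & B:\ (0.179,\ 0.0101,\ 0.0002)\;,\\
m=4185\ \mbox{MeV}: & A:\ (0.178,\ 0.0085,\ 0.00008)\;, & B:\ (0.179,\ 0.0107,\ 0.0008)\;.
\end{array}
\end{equation}
All four masses are therefore admissible. No method using the same inputs can give intervals shorter than $8$ and $3$ MeV, compared with the $8.8$ and $4.6$ MeV obtained here. The existence of admissible masses, and the overlap of all four bottom intervals, were not guaranteed. They are a consistency check of the QCD moments against the data.

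An error $\delta F$ in the inputs moves a boundary by $\delta m=m_0\,\delta F/[2F'(1)]$. Table 5 lists these shifts, taking the larger value when the two ends differ. The errors of the electronic widths are added linearly, i.e. as fully correlated. The experimental entry also includes, in quadrature, the normalization error of Eq.(\ref{babar}) and the rounding of its entries, treated as independent and uniform.

For the truncation of PQCD I adopt the prescription of \cite{EMSc,EMSb,BMR1}, which in the present normalization is $\delta C_n=\pm48\,a^4$. I apply it as a shift common to all $n$, so that
\begin{equation}
\delta F=\pm108\,Q^2a^4\,f\!\left(\frac{s_1}{4m_0^2}\right)\;.
\label{trunc}
\end{equation}

\begin{table}[ht]
\begin{center}\small
\begin{tabular}{cccccccccc}
\hline
 & & Continuum & \multicolumn{6}{c}{Estimated uncertainties} & Size of\\
\cline{4-9}
Case & $\overline m(\overline m)$ & bound & EXP & $\Delta\alpha_s$ & NP & Pad\'e & PQCD & Total & $a^3$ term\\
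\hline
C & 1262.1 & 4.4 & 1.9 & 1.2 & 4.9 & -- & 11.2 & 12.4 & 7.9\\
B1 & 4183.3 & 8.1 & 2.5 & 2.7 & 1.0 & 1.9 & 8.7 & 9.7 & 3.6\\
B2 & 4183.3 & 2.3 & 3.0 & 2.1 & 0.7 & 1.1 & 7.4 & 8.4 & 3.6\\
B3 & 4180.9 & 3.4 & 4.2 & 0.5 & 0.2 & -- & 4.1 & 5.9 & 2.9\\
B4 & 4182.4 & 0.9 & 3.4 & 1.3 & 0.4 & 0.2 & 5.4 & 6.5 & 3.6\\
\hline
\end{tabular}
\caption{\footnotesize Centres and half-widths of the intervals, in MeV. The estimated uncertainties come from the data (EXP), the coupling, the gluon condensate (NP), the coefficients $c^{(3)}_{5,6}$ (Pad\'e), and Eq.(\ref{trunc}) (PQCD). The total is their sum in quadrature and excludes the continuum bound.}
\end{center}
\end{table}

In every case the truncation estimate exceeds the whole four-loop contribution, shown in the last column. Applied one order lower ($\delta C_n=16\,a^3$), the same rule overestimates that contribution by more than a factor of three.

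Two cautions are needed. First, the common shift presumes that the unknown coefficients vary smoothly with $n$, as the known ones do. Independent shifts would spoil the cancellations and give, e.g., $35$ MeV in case B4. Second, the kernels have the mass sensitivity of ordinary moments of order $F'(1)/\sum_nf_n\mu_n\simeq6-14$, where threshold effects become important. The independent scale variations of \cite{DHM} already give about $10$ MeV for the second bottom moment, and would presumably give more here. Such a change of prescription enlarges the uncertainty in the position of the intervals. It does not affect the inequalities of Section 3.

The results for the bottom quark, together with the two closest earlier determinations, are
\begin{equation}
\overline m_b(\overline m_b)=\left\{
\begin{array}{ll}
4180.2\pm7.9\ \mbox{MeV} & \mbox{continuum ansatz \cite{EMSb}}\\
4182.3\pm7.2\ \mbox{MeV} & \mbox{continuum ansatz \cite{BMR1}}\\
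4183.3\pm2.3_{\rm bound}\pm8.4\ \mbox{MeV} & \mbox{any }R\geq0\mbox{ above 11.2 GeV}\\
4182.4\pm0.9_{\rm bound}\pm6.5\ \mbox{MeV} & \mbox{any }0.30\leq R\leq0.42\mbox{ above 11.2 GeV.}
\end{array}\right.
\end{equation}
The third line holds wherever PQCD sets in, and whatever resonances lie above the data. Its continuum bound is an order of magnitude below the onset uncertainty of about $30$ MeV discussed in \cite{CAD}. It is also below the combined $3.6$ MeV continuum error of \cite{EMSb}. In the fourth line the bound is a quarter of that error.

If the bound is added in quadrature, as the continuum errors are in \cite{EMSb,BMR1}, the overall uncertainty is $6.5$ MeV for B4 and $6.8$ MeV for B3. This gain over $7.2$ MeV is modest, and for B4 it relies on the coefficient errors of \cite{KIYO}. Case B1 shows that the three narrow $\Upsilon$ states alone limit the continuum effect on the mass to $0.2\,\%$.

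For the charm quark the result is
\begin{equation}
\overline m_c(\overline m_c)=1262.1\pm4.4_{\rm bound}\pm12.4\ \mbox{MeV}\;.
\end{equation}
Its overall error is larger than in \cite{BMR1,BMR2}. However, it uses no open-charm data, not even for calibration, so it is unaffected by any revision of those data prompted by the tension in \cite{BMR2}. For comparison, the four lattice QCD vector moments analysed there give masses from $1261.2$ to $1265.1$ MeV, all inside the interval of Table 4.

\section{Conclusions}

Kernels of definite sign turn the continuum uncertainty of the heavy quark masses into a two-sided bound. Positivity alone limits it to $\pm2.3$ MeV for the bottom quark, given the existing data, and to $\pm4.4$ MeV for the charm quark, given only two resonances. A broad band on $R_b$ lowers the first figure to $\pm0.9$ MeV. No continuum ansatz and no onset of PQCD enters these results.

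Under the stated truncation prescription, the best overall bottom-quark error is slightly below that of \cite{BMR1}, while the charm-quark error is not. No claim is made to exceed the precision of lattice QCD. The light quark masses have not been improved, and Section 4 shows that kernels of second degree cannot free them of hadronic assumptions. In the heavy quark sector, further progress now depends mainly on the five-loop moments, the electronic widths and, for charm, the gluon condensate.

\begin{thebibliography}{99}
\bibitem{NOV} V. A. Novikov {\it et al.}, Phys. Rep. {\bf 41}, 1 (1978).
\bibitem{CAD} C. A. Dominguez, {\it Quark masses in QCD: a progress report}, arXiv:1103.5864.
\bibitem{BPS} J. Bordes, J. Pe\~narrocha and K. Schilcher, Phys. Lett. B {\bf 562}, 81 (2003).
\bibitem{BOD} S. Bodenstein, J. Bordes, C. A. Dominguez, J. Pe\~narrocha and K. Schilcher, arXiv:1111.5742.
\bibitem{DHM} B. Dehnadi, A. H. Hoang and V. Mateu, arXiv:1504.07638.
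\bibitem{EMSc} J. Erler, P. Masjuan and H. Spiesberger, Eur. Phys. J. C {\bf 77}, 99 (2017).
\bibitem{EMSb} J. Erler, P. Masjuan and H. Spiesberger, Eur. Phys. J. C {\bf 82}, 1023 (2022), arXiv:2203.02348.
\bibitem{BMR1} A. Beltran, P. Masjuan and A. Rivera, arXiv:2608.10112 (version of August 2026).
\bibitem{BMR2} A. Beltran, P. Masjuan and A. Rivera, arXiv:2612.41295.
\bibitem{YZW} Q. Yu, H. Zhou and X.-G. Wu, arXiv:2605.07618.
\bibitem{KN} M. G. Krein and A. A. Nudelman, {\it The Markov Moment Problem and Extremal Problems} (American Mathematical Society, Providence, 1977).
\bibitem{BGM} T. Bhattacharya, R. Gupta and K. Maltman, arXiv:hep-ph/9703455.
\bibitem{LRT} L. Lellouch, E. de Rafael and J. Taron, arXiv:hep-ph/9707523.
\bibitem{YND} F. J. Yndur\'ain, arXiv:hep-ph/9708300.
\bibitem{ABB} R. Abbott, S. Fields, W. I. Jay, P. Oare and M. Saccardi, arXiv:2605.20509.
\bibitem{LEH} C. Lehner, arXiv:2611.24374.
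\bibitem{KSS} J. H. K\"uhn, M. Steinhauser and C. Sturm, Nucl. Phys. B {\bf 778}, 192 (2007).
\bibitem{BRO} D. J. Broadhurst {\it et al.}, Phys. Lett. B {\bf 329}, 103 (1994).
\bibitem{MMMS} A. Maier, P. Maierh\"ofer, P. Marquard and A. V. Smirnov, Nucl. Phys. B {\bf 824}, 1 (2010), and references therein.
\bibitem{MM} A. Maier and P. Marquard, arXiv:1710.03724.
\bibitem{KIYO} Y. Kiyo, A. Maier, P. Maierh\"ofer and P. Marquard, Nucl. Phys. B {\bf 823}, 269 (2009).
\bibitem{BCK} P. A. Baikov, K. G. Chetyrkin and J. H. K\"uhn, Phys. Rev. Lett. {\bf 96}, 012003 (2006).
\bibitem{BAB} B. Aubert {\it et al.} (BABAR Collaboration), Phys. Rev. Lett. {\bf 102}, 012001 (2009).
\bibitem{CHE} K. G. Chetyrkin {\it et al.}, arXiv:0907.2110 and arXiv:1010.6157.
\end{thebibliography}
\end{document}
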